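\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{convention}[equation]{Convention}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\sX}{\mathcal X}
\newcommand{\tsX}{\widetilde{\mathcal X}}
\newcommand{\ce}{\coloneqq}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Hom}{Hom}
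\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{\large\textbf{A short proof of King's Conjecture for the Cox category}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the Bondal--Thomsen collection yields a tilting
object for the Cox category of a semiprojective toric variety. Vanishing comes
from one straight-line homotopy and generation from one Koszul complex, with no
appeal to Fourier--Mukai transforms or to earlier theorems on Bondal--Thomsen
generation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Guided by Beilinson's description of $D(\PP^n)$ \cite{Bei}, King conjectured that
the derived category of any smooth projective toric variety is generated by a
strong exceptional collection of line bundles \cite{King}. Counterexamples were
found in \cite{HP,Mic,Efi}. Ballard, Berkesch, Brown, Cranton Heller, Erman,
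Favero, Ganatra, Hanlon, and Huang \cite{BBB} then discovered that the statement
becomes true once $D(X)$ is enlarged to the \defi{Cox category} $D_{\Cox}(X)$,
which sees every chamber of the secondary fan. The line bundles are indexed by
the \defi{Bondal--Thomsen collection} $\Theta\subseteq\Cl(X)$ of \cite{Tho,Bon};
see Definition~\ref{defn:BT}. The purpose of this paper is to give a simpler
proof of their theorem.

\begin{mainthm}[{\cite[Theorem A]{BBB}}]\label{thm:main}
For every semiprojective toric variety $X$, the bundle
$\bigoplus_{-d\in\Theta}\cO_{\Cox}(-d)$ is a tilting object: it generates
$D_{\Cox}(X)$ and has no higher self-extensions. When $X$ is projective, the rule
``$-d\leq -d'$ if $d-d'$ is effective'' partially orders $\Theta$, and every total
order refining it makes the $\cO_{\Cox}(-d)$ a full strong exceptional collection.
\end{mainthm}

Here are the objects in the statement. Write $\Gamma_1,\dots,\Gamma_r$ for the
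chambers of the secondary fan of $X$ and $\sX_1,\dots,\sX_r$ for their smooth toric
stacks. Fix a smooth toric stack $\tsX$ that dominates all of them through proper
birational toric maps $\pi_i\colon\tsX\to\sX_i$.

\begin{defn}[{\cite[Definitions 1.1 and 4.1]{BBB}}]\label{defn:cox}
The category $D_{\Cox}=D_{\Cox}(X)$ is the smallest thick subcategory of $D(\tsX)$
containing every $\pi_i^*D(\sX_i)$. For $-d\in\Theta$, one sets
$\cO_{\Cox}(-d)\ce\pi_i^*\cO_{\sX_i}(-d)$, where $\Gamma_i$ is any chamber
containing the image of $d$.
\end{defn}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

We place $\Theta$ in a larger family, where there is room for an induction. Let
$u_\rho$ be the primitive ray generators of the fan of $X$. An integer vector
$a=(a_\rho)$ defines a polyhedron
\[
P_a=\{y\in M_\RR\mid y(u_\rho)\leq a_\rho\text{ for all }\rho\}.
\]
When $P_a$ is nonempty, its support function defines a line bundle $L_a$ on $\tsX$.
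These bundles generate $D_{\Cox}$ for standard reasons. Call the numbers
$a_\rho-y(u_\rho)$ the \emph{slacks} of a point $y\in P_a$. The class of $-a$ lies
in $\Theta$ exactly when some point of $P_a$ has all of its slacks less than $1$.
The two halves of the theorem correspond to the two sides of this dichotomy.

If $P_b$ has such a point $\theta$, then each space that computes a weight of
$\Ext^*(L_b,L_a)$ slides along straight lines into a convex subset cut out by
$\theta$. This gives the vanishing.

If $P_a$ has no such point, then it is covered by the polyhedra $P_{a-e_\rho}$.
Their intersections belong to the same family, so inclusion--exclusion resolves
$L_a$ by bundles $L_{a'}$. A point of $P_a$ whose largest slack is minimal singles
out a subcover for which this process terminates. This gives generation.

Besides the basic toric dictionary, we use only Hilbert's Syzygy Theorem and the
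Nerve Theorem for convex polyhedra.

\subsection{Related results}

The proof in \cite{BBB} has two main inputs. One is the $\Theta$-Transform Lemma
\cite[Lemma~1.6]{BBB}, which computes every $\pi_{j*}\cO_{\Cox}(-d)$. It is proved
there using \cite{ABKW}; a more direct argument due to Borisov is outlined in
\cite[\S4.3]{BBB}, and a symplectic one appears in \cite{HHH}. The other input is
the theorem of Favero--Huang and Hanlon--Hicks--Lazarev that the Bondal--Thomsen
collection of $\tsX$ generates $D(\tsX)$ \cite{FH,HHL}; see \cite{BE} for a short
proof of the Hanlon--Hicks--Lazarev resolution theorem. The two inputs are joined
by a pushforward formula for stacky refinements and a Verdier quotient. Our proof
omits all four steps, and it never computes a pushforward. In fact, the
$\Theta$-Transform Lemma and Bondal--Thomsen generation for the $\sX_i$ become
consequences (Corollary~\ref{cor:transform}). Related generation questions are the
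subject of \cite{Yi} and of the preprint \cite{Dos}, whose text we were unable to
consult.

Our techniques have clear precedents. The role of $\theta$ in the vanishing is the
one it plays in the star-shapedness arguments of \cite[Proposition 5.5]{FH2} and
\cite[\S4.3]{BBB}, and our homotopy is a relative of the linear retraction in
Borisov's argument, although it needs no Alexander duality. Exact sequences of nef
line bundles from covers of polyhedra are due to Altmann--Flatt--Hille
\cite[\S3]{AFH} (see also \cite{AP}), and Lemma~\ref{lem:koszul} is a stacky
instance of their construction. Sanchez used sequences of this kind to prove
fullness on permutahedral varieties \cite{San}. Minimizing first a largest
coefficient and then the number of times it occurs is a device of
\v{S}penko--Van den Bergh \cite{SVdB}, also used in \cite{HLS}. What we add is the
observation that this minimization produces a cover of $P_a$. The resulting Koszul
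complex is therefore exact on $\tsX$, even when its terms come from different
chambers.

\subsection{Organization}

Section~\ref{sec:background} recalls standard facts, and Section~\ref{sec:cox}
introduces the bundles $L_a$. Section~\ref{sec:vanishing} proves the vanishing.
Section~\ref{sec:generation} proves generation and then Theorem~\ref{thm:main}.
Section~\ref{sec:application} contains an application.

\section{Preliminaries}\label{sec:background}

We work over an algebraically closed field $\Bbbk$ of any characteristic. Let $M$
and $N$ be dual lattices, and let $\Sigma$ be the fan in $N_\RR$ of the
semiprojective toric variety $X$, which we may assume is not a point. Its support
$C$ is a full-dimensional convex cone, generated by the primitive vectors $u_\rho$
for $\rho\in\Sigma(1)$.

\begin{convention}
We view $y\in M_\RR$ both as a linear function on $C$ and as the vector
$(y(u_\rho))_\rho\in\RR^{\Sigma(1)}$. Inequalities and rounding of vectors are
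coordinatewise. The standard basis is $(e_\rho)$, and $e_I=\sum_{\rho\in I}e_\rho$.
We write $[a]$ for the class of $a\in\ZZ^{\Sigma(1)}$ in
$\Cl(X)=\ZZ^{\Sigma(1)}/M$, and also for its image in $\Cl(X)_\RR$. The Cox ring
$S=\Bbbk[x_\rho\mid\rho\in\Sigma(1)]$ is graded by $\deg x^a=[a]$. As in \cite{BBB},
$D(-)$ is the bounded derived category of coherent sheaves, pullback and pushforward
are derived, and generation allows shifts, cones, and summands. Our support
functions are the negatives of those in \cite{BBB,CLS}, so that nef divisors give
convex functions in the usual sense.
\end{convention}

\subsection{The secondary fan}\label{subsec:gkz}

We use the following description from \cite[\S\S14.4--14.5]{CLS}. The chambers
$\Gamma_i$ are full-dimensional closed convex cones in $\Cl(X)_\RR$, and their union
is the image of $\RR_{\geq0}^{\Sigma(1)}$. Each chamber has a simplicial fan
$\Sigma_i$ with support $C$ and $\Sigma_i(1)\subseteq\Sigma(1)$. For
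$a\in\ZZ^{\Sigma(1)}$, let $f_{a,i}\colon C\to\RR$ be the function that is linear on
the cones of $\Sigma_i$ and has value $a_\rho$ at $u_\rho$ for $\rho\in\Sigma_i(1)$.
Then
\begin{equation}\label{eq:chamber}
[a]\in\Gamma_i\iff f_{a,i}\text{ is convex and }f_{a,i}(u_\rho)\leq a_\rho
\text{ for all }\rho\in\Sigma(1).
\end{equation}
The toric stack of $\Sigma_i$ is $\sX_i=[(\Spec S\setminus V(B_i))/G]$. Here $G$ is
the diagonalizable group with characters $\Cl(X)$, and $B_i$ is generated by the
monomials $\prod_{\rho\in\Sigma(1)\setminus\sigma(1)}x_\rho$ for the maximal cones
$\sigma\in\Sigma_i$. We write $\cO_{\sX_i}(a)$ for the line bundle given by the
module $S([a])$. Its divisor is $\sum_{\rho\in\Sigma_i(1)}a_\rho D_\rho$.

\subsection{Line bundles on toric stacks}\label{subsec:stacks}

As in \cite{BBB}, toric stacks and their morphisms are given by stacky fans
\cite{BCS}. Thus $\tsX$ is described by a simplicial fan $\Lambda$ that refines
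every $\Sigma_i$, together with a nonzero lattice vector $v_\lambda$ on each ray
$\lambda$. A \defi{support function} is a function $f\colon C\to\RR$ that is linear
on the cones of $\Lambda$ and integral at the $v_\lambda$. It defines the line
bundle $\cO(f)\ce\cO_{\tsX}(\sum_\lambda f(v_\lambda)D_\lambda)$, and an inequality
$f\leq g$ gives an inclusion $\cO(f)\subseteq\cO(g)$. Pullback preserves support
functions, so $\pi_i^*\cO_{\sX_i}(a)=\cO(f_{a,i})$.

For a maximal cone $\tau\in\Lambda$, let $M_\tau\supseteq M$ be the lattice dual to
the one spanned by the $v_\lambda$ in $\tau$. The chart of $\tau$ is the quotient of
the affine space $\Spec\Bbbk[\tau^\vee\cap M_\tau]$ by the diagonalizable group with
characters $M_\tau/M$. On this affine space, $\cO(f)$ is the module with basis
\begin{equation}\label{eq:local}
\{\chi^{-m}\mid m\in M_\tau\text{ and }m\leq f\text{ on }\tau\}.
\end{equation}

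Our one topological tool is the following classical fact
\cite[Theorems 10.6 and 10.7]{Bjo}.

\begin{thm}[Nerve Theorem]
Let $(Q_j)_{j\in J}$ be a finite family of convex polyhedra in a real vector space.
Its union is homotopy equivalent to its \defi{nerve}, the simplicial complex whose
simplices are the nonempty $I\subseteq J$ with $\bigcap_{j\in I}Q_j\neq\emptyset$.
\end{thm}

Demazure's formula \cite[Theorem 9.1.3]{CLS} holds on $\tsX$ in its usual form:
\begin{equation}\label{eq:demazure}
H^p(\tsX,\cO(f))=\bigoplus_{m\in M}
\widetilde H^{p-1}\bigl(\{u\in C\mid f(u)<m(u)\};\Bbbk\bigr)\cdot\chi^{-m},
\end{equation}
where $\widetilde H^{-1}(\emptyset;\Bbbk)=\Bbbk$. We recall why. Taking invariants
under a diagonalizable group is exact, so the \v{C}ech complex of the charts computes
cohomology. Its $\chi^{-m}$ part has one basis vector for each nonempty set of
maximal cones on whose intersection $m\leq f$. This is the relative cochain complex
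of a simplex modulo the nerve of the polyhedra $\tau\cap\{m-f=1\}$. Now apply the
Nerve Theorem, noting that $\{f<m\}\cong\{m-f=1\}\times\RR_{>0}$.

\subsection{The Bondal--Thomsen collection}

\begin{defn}\label{defn:BT}
A vector $b\in\ZZ^{\Sigma(1)}$ is a \defi{ceiling} if $b=\lceil\theta\rceil$ for some
$\theta\in M_\RR$; that is, $0\leq b_\rho-\theta(u_\rho)<1$ for all $\rho$. The
\defi{Bondal--Thomsen collection} is $\Theta\ce\{-[b]\mid b\text{ is a ceiling}\}$.
\end{defn}

This agrees with the definition in \cite{BBB}, since
$-\lceil\theta\rceil=\lfloor-\theta\rfloor$. The set $\Theta$ is finite because
$\theta$ can be taken in a bounded fundamental domain for $M$.

\section{The Cox category}\label{sec:cox}

This section produces generators of $D_{\Cox}$ whose definition does not mention
chambers.

\begin{defn}
For $a\in\ZZ^{\Sigma(1)}$, let $P_a\ce\{y\in M_\RR\mid y\leq a\}$. We call $a$
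\defi{feasible} if $P_a\neq\emptyset$, and we then define
$h_a(u)\ce\sup_{y\in P_a}y(u)$ for $u\in C$.
\end{defn}

The function $h_a$ is subadditive and positively homogeneous, and
$h_a(u_\rho)\leq a_\rho$. A vector $a$ is feasible exactly when $[a]$ lies in the
image of $\RR_{\geq0}^{\Sigma(1)}$, that is, in some chamber. Ceilings are feasible,
because $\theta\in P_{\lceil\theta\rceil}$. The next lemma is standard; compare
\cite[Proposition 4.2]{BBB}.

\begin{lemma}\label{lem:support}
If $[a]\in\Gamma_i$, then $h_a=f_{a,i}$. On each maximal cone $\sigma\in\Sigma_i$,
this function agrees with a point $y_\sigma\in P_a$.
\end{lemma}

\begin{proof}
Every $y\in P_a$ satisfies $y\leq f_{a,i}$ on the rays of $\Sigma_i$, and so on $C$.
Hence $h_a\leq f_{a,i}$. Let $y_\sigma$ be the linear function that agrees with
$f_{a,i}$ on $\sigma$. By \eqref{eq:chamber}, $f_{a,i}$ is convex, so
$y_\sigma\leq f_{a,i}$ on $C$, and then $y_\sigma(u_\rho)\leq a_\rho$ for all
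$\rho\in\Sigma(1)$. Thus $y_\sigma\in P_a$, which gives $h_a\geq f_{a,i}$ on $\sigma$.
\end{proof}

For every feasible $a$, we may therefore set $L_a\ce\cO(h_a)$. We have
\begin{equation}\label{eq:L}
L_a=\pi_i^*\cO_{\sX_i}(a)\ \text{ if }[a]\in\Gamma_i,
\qquad
\cO_{\Cox}(-[b])\cong L_b^\vee\ \text{ if $b$ is a ceiling}.
\end{equation}

\begin{lemma}\label{lem:nef}
The bundles $\cO_{\sX_i}(a)$ with $[a]\in\Gamma_i$ generate $D(\sX_i)$. Consequently,
the bundles $L_a$ with $a$ feasible generate $D_{\Cox}$.
\end{lemma}

\begin{proof}
A coherent sheaf on $\sX_i$ comes from a finitely generated graded $S$-module. By
the Syzygy Theorem, that module has a finite resolution by summands of graded free
modules of finite rank. So it suffices to generate $\cO_{\sX_i}(c)$ for each
$c\in\ZZ^{\Sigma(1)}$.

Choose $w\in\ZZ^{\Sigma(1)}$ with $[w]$ interior to $\Gamma_i$, and scale it so that
the rational points $y_\sigma\in P_w$ of Lemma~\ref{lem:support} lie in $M$. The
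monomial $x^{w-y_\sigma}$ has degree $[w]$ and involves no $x_\rho$ with
$\rho\in\sigma(1)$. These monomials thus have no common zero on $\sX_i$, and their
Koszul complex is exact there. It shows that $\cO_{\sX_i}(c+kw)$ is generated by the
$\cO_{\sX_i}(c+lw)$ with $l>k$. Since $[c+kw]\in\Gamma_i$ for all large $k$,
descending induction on $k$ proves the first claim. The second follows from
\eqref{eq:L}.
\end{proof}

\section{Morphisms in the Cox category}\label{sec:vanishing}

This section proves the vanishing half of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:vanishing}
If $b$ is a ceiling and $a$ is feasible, then $\Hom(L_b,L_a)\cong S_{[a-b]}$ and
$\Ext^p(L_b,L_a)=0$ for $p>0$.
\end{prop}

\begin{proof}
Write $b=\lceil\theta\rceil$. We claim that
\[
V\ce\{u\in C\mid h_a(u)<h_b(u)\}
\]
is empty if $b\leq a$ and is contractible otherwise. Granting this, let $m\in M$ and
apply the claim to the ceiling $b+m=\lceil\theta+m\rceil$, for which $h_{b+m}=h_b+m$.
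By \eqref{eq:demazure}, the bundle $\cO(h_a-h_b)$ has no higher cohomology, and its
sections have a basis indexed by the $m\in M$ with $b+m\leq a$. These $m$ also index
the monomials $x^{a-b-m}$ of $S_{[a-b]}$, so the proposition follows.

We now prove the claim. If $b\leq a$, then $P_b\subseteq P_a$ and $V$ is empty.
Otherwise, the set $J\ce\{\rho\in\Sigma(1)\mid a_\rho<b_\rho\}$ is nonempty. Consider
\[
W\ce\{u\in C\mid h_a(u)<\theta(u)\}.
\]
This set is convex and closed under positive scaling. It lies in $V$ because
$\theta\in P_b$. It contains $u_\rho$ for every $\rho\in J$, because
\[
h_a(u_\rho)\leq a_\rho\leq b_\rho-1<\theta(u_\rho).
\]
It therefore suffices to find a homotopy from the identity of $V$ to a map into $W$.

Choose $i$ with $[a]\in\Gamma_i$. Expand $u\in V$ as $\sum c_\rho u_\rho$, with
$c_\rho\geq0$, along the rays of a cone of $\Sigma_i$ containing it. Split this sum as
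$u=u'+u''$, where $u'$ collects the terms with $\rho\in J$. Both parts depend
continuously on $u$, since $\Sigma_i$ is simplicial. By Lemma~\ref{lem:support},
$h_a=f_{a,i}$ is linear on this cone, so
\[
h_b(u'')\leq\sum_{\rho\notin J}c_\rho b_\rho\leq\sum_{\rho\notin J}c_\rho a_\rho=h_a(u'').
\]
For $0\leq s\leq1$, linearity of $h_a$ and subadditivity of $h_b$ now give
\[
h_a(u-su'')=h_a(u)-s\,h_a(u'')<h_b(u)-s\,h_b(u'')\leq h_b(u-su'').
\]
Hence the homotopy $(u,s)\mapsto u-su''$ stays in $V$. It ends at $u'$, which is
nonzero because $0\notin V$. As a nonzero nonnegative combination of the $u_\rho$
with $\rho\in J$, the point $u'$ lies in $W$.
\end{proof}

\section[Generating the Cox category]{Generating $D_{\Cox}$}\label{sec:generation}

We next reduce the generators of Lemma~\ref{lem:nef} to the ceilings. This step is
independent of Section~\ref{sec:vanishing}.

\subsection{Proof that the ceilings generate}

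\begin{prop}\label{prop:generation}
For every feasible $a$, the bundle $L_a$ lies in the triangulated subcategory
$\mathcal T\subseteq D(\tsX)$ generated by the $L_b$ with $b$ a ceiling.
\end{prop}

The relations that we need are inclusion--exclusion sequences, as in
\cite[\S3]{AFH}.

\begin{lemma}\label{lem:koszul}
Let $J\subseteq\Sigma(1)$. Suppose that $a-e_J$ is feasible and that
$P_a=\bigcup_{\rho\in J}P_{a-e_\rho}$. Then the inclusions among the $L_{a-e_I}$,
taken with Koszul signs, form an exact sequence
\[
0\to L_{a-e_J}\to\cdots\to\bigoplus_{I\subseteq J,\ |I|=2}L_{a-e_I}\to
\bigoplus_{\rho\in J}L_{a-e_\rho}\to L_a\to0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:local}, we may fix a maximal cone $\tau\in\Lambda$ and $m\in M_\tau$,
and check exactness of the $\chi^{-m}$ part. Let $Q$ be the polyhedron
$\{y\in M_\RR\mid m\leq y\text{ on }\tau\}$. For any feasible $c$,
\[
m\leq h_c\text{ on }\tau\iff P_c\cap Q\neq\emptyset.
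\]
Indeed, $h_c$ dominates every point of $P_c$, and it agrees with one of them on
$\tau$ by Lemma~\ref{lem:support}. Moreover,
$P_{a-e_I}=\bigcap_{\rho\in I}P_{a-e_\rho}$ for nonempty $I$.

If $P_a\cap Q$ is empty, the $\chi^{-m}$ part is therefore zero. If not, it is the
augmented chain complex of the nerve of $(P_{a-e_\rho}\cap Q)_{\rho\in J}$. The union
of this family is the nonempty convex set $P_a\cap Q$, so the complex is exact by
the Nerve Theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generation}]
A \defi{slack vector} of $a$ is a vector $a-y$ with $y\in P_a$. Equivalently, it is a
point of $\RR_{\geq0}^{\Sigma(1)}$ with image $[a]$ in $\Cl(X)_\RR$. Call a feasible
$a$ \defi{bad} if $L_a\notin\mathcal T$, and suppose that bad vectors exist. Their
classes lie in a lattice in $\Cl(X)_\RR$, so the set of all their slack vectors is
closed in $\RR_{\geq0}^{\Sigma(1)}$. We can therefore choose a bad $a$ and a slack
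vector $t=a-y$ such that $\mu\ce\max_\rho t_\rho$ is as small as possible and, subject
to this,
\[
J\ce\{\rho\mid t_\rho=\mu\}
\]
has as few elements as possible. We have $\mu\geq1$, since otherwise
$a=\lceil y\rceil$ is a ceiling.

For nonempty $I\subseteq J$, the vector $t-e_I$ is nonnegative, so it is a slack
vector of $a-e_I$. Its largest coordinate is less than $\mu$ if $I=J$. Otherwise
that coordinate equals $\mu$ and occurs only on $J\setminus I$. In both cases,
$a-e_I$ is feasible and, by minimality, is not bad.

Now let $y'\in P_a$ have slack vector $t'$. If $t'_\rho<1$ for all $\rho\in J$, then
for small $\varepsilon>0$ every coordinate of $(1-\varepsilon)t+\varepsilon t'$ is
less than $\mu$. This is a slack vector of $a$, contradicting the choice of $\mu$.
So $t'_\rho\geq1$ for some $\rho\in J$, which says that $y'\in P_{a-e_\rho}$.

Thus $P_a=\bigcup_{\rho\in J}P_{a-e_\rho}$, and Lemma~\ref{lem:koszul} resolves $L_a$
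by objects of $\mathcal T$. This contradicts the assumption that $a$ is bad.
\end{proof}

\begin{example}
For the Hirzebruch surface $\cH_3$, the variables $x_0,\dots,x_3$ have degrees
$(1,0)$, $(-3,1)$, $(1,0)$, $(0,1)$, and the two chambers give $\cH_3$ and
$\PP(1,1,3)$. We index the bundles $L_a$ by their classes. The slack vectors of the
class $(-1,2)$ are the $t\geq0$ with $t_0-3t_1+t_2=-1$ and $t_1+t_3=2$. The largest
coordinate is minimized only at $t=(1,1,1,1)$, so $J$ consists of all four rays. The
resulting resolution ends with
\[
\cdots\to L_{(-2,2)}^{\oplus2}\oplus L_{(2,1)}\oplus L_{(-1,1)}\to L_{(-1,2)}\to0.
\]
Here $L_{(2,1)}$ is pulled back from $\cH_3$, while the other displayed terms are
pulled back from $\PP(1,1,3)$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nef} and Proposition~\ref{prop:generation}, the $L_b$ with $b$ a
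ceiling generate $D_{\Cox}$. The duality $(-)^\vee$ commutes with pullback and
preserves each $D(\sX_i)$, as $\sX_i$ is smooth. It thus preserves $D_{\Cox}$, and so
the bundles $L_b^\vee\cong\cO_{\Cox}(-[b])$ generate $D_{\Cox}$ as well.

Given $-d,-d'\in\Theta$, choose ceilings $a$ and $b$ with $d=[a]$ and $d'=[b]$. By
Proposition~\ref{prop:vanishing},
\begin{equation}\label{eq:hom}
\Ext^p(\cO_{\Cox}(-d),\cO_{\Cox}(-d'))\cong\Ext^p(L_b,L_a)\cong
\begin{cases}S_{d-d'}&\text{if }p=0,\\0&\text{if }p\neq0.\end{cases}
\end{equation}
This proves the tilting statement.

If $X$ is projective, then $S_0=H^0(X,\cO_X)=\Bbbk$, so each $\cO_{\Cox}(-d)$ is
exceptional. If $d-d'$ and $d'-d$ are both degrees of monomials, then the product of
those monomials has degree $0$ and so equals $1$, forcing $d=d'$. The stated rule is
therefore a partial order. By \eqref{eq:hom}, a nonzero morphism
$\cO_{\Cox}(-d)\to\cO_{\Cox}(-d')$ exists only if $-d\leq-d'$, so every total
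refinement gives a full strong exceptional collection.
\end{proof}

\section{An application}\label{sec:application}

We close by deducing the $\Theta$-Transform Lemma of \cite{BBB}, together with the
generation theorem of \cite{FH,HHL} for the stacks $\sX_j$.

\begin{cor}\label{cor:transform}
For every $j$ and every $-d\in\Theta$, we have
$\pi_{j*}\cO_{\Cox}(-d)\cong\cO_{\sX_j}(-d)$. These line bundles generate $D(\sX_j)$.
\end{cor}

\begin{proof}
Let $d=[b]$ with $b$ a ceiling. Every point of $P_b$ is dominated by $f_{b,j}$, so
$h_b\leq f_{b,j}$. The resulting inclusion $\pi_j^*\cO_{\sX_j}(-b)\subseteq L_b^\vee$
is adjoint to a map $\phi\colon\cO_{\sX_j}(-b)\to\pi_{j*}L_b^\vee$.

Choose $c\in\ZZ^{\Sigma(1)}$ with $[c]$ and $[c-b]$ in $\Gamma_j$. After twisting and
dualizing, Lemma~\ref{lem:nef} shows that the $\cO_{\sX_j}(-a)$ with
$[a-c]\in\Gamma_j$ generate $D(\sX_j)$. For such $a$, both $[a]$ and $[a-b]$ lie in
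$\Gamma_j$, and applying $\Ext^*(\cO_{\sX_j}(-a),-)$ to $\phi$ gives
\[
H^*(\sX_j,\cO_{\sX_j}(a-b))\to\Ext^*(L_b,L_a).
\]
Each side is concentrated in degree $0$, with basis the $\chi^{-m}$ for
$m\in M\cap P_{a-b}$. On the right this is Proposition~\ref{prop:vanishing}. On the
left it is \eqref{eq:demazure} for the stack $\sX_j$, applied to the convex function
$f_{a-b,j}=h_{a-b}$. The map matches the two bases, because $\phi$ is the identity
over the torus. Hence $\phi$ is an isomorphism.

The case $b=0$ gives $\pi_{j*}\cO_{\tsX}\cong\cO_{\sX_j}$, so
$\pi_{j*}\pi_j^*\cong\mathrm{id}$ by the projection formula. Thus
$\pi_{j*}\colon D_{\Cox}\to D(\sX_j)$ is essentially surjective, and it takes the
generators of Theorem~\ref{thm:main} to generators.
\end{proof}

\begin{thebibliography}{ABKW20}
\small

\bibitem[ABKW20]{ABKW} K.~Altmann, J.~Buczy\'nski, L.~Kastner, and A.-L.~Winz,
\emph{Immaculate line bundles on toric varieties}, Pure Appl. Math. Q. \textbf{16}
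(2020), 1147--1217.

\bibitem[AFH23]{AFH} K.~Altmann, A.~Flatt, and L.~Hille, \emph{Extensions of toric
line bundles}, Math. Z. \textbf{304} (2023); arXiv:2012.04590.

\bibitem[AP20]{AP} K.~Altmann and D.~Ploog, \emph{Displaying the cohomology of toric
line bundles}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{84} (2020), no.~4, 66--78.

\bibitem[BBB+25]{BBB} M.~R.~Ballard, C.~Berkesch, M.~K.~Brown, L.~Cranton Heller,
D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon, and J.~Huang, \emph{King's Conjecture
and the Cox category}, arXiv:2501.00130.

\bibitem[Bei78]{Bei} A.~A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems
of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[Bj\"o95]{Bjo} A.~Bj\"orner, \emph{Topological methods}, Handbook of
Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[Bon06]{Bon} A.~Bondal, \emph{Derived categories of toric varieties}, in
Convex and algebraic geometry, Oberwolfach Rep. \textbf{3} (2006), no.~1.

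\bibitem[BCS05]{BCS} L.~A.~Borisov, L.~Chen, and G.~G.~Smith, \emph{The orbifold
Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005),
193--215.

\bibitem[BE24]{BE} M.~K.~Brown and D.~Erman, \emph{A short proof of the
Hanlon--Hicks--Lazarev Theorem}, Forum Math. Sigma \textbf{12} (2024), e56.

\bibitem[CLS11]{CLS} D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, \emph{Toric
varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Dos26]{Dos} R.~Dosaev, \emph{Generators of derived category and toric
Frobenius morphism}, arXiv:2611.22992.

\bibitem[Efi14]{Efi} A.~I.~Efimov, \emph{Maximal lengths of exceptional collections
of line bundles}, J. Lond. Math. Soc. (2) \textbf{90} (2014), 350--372.

\bibitem[FH22]{FH2} D.~Favero and J.~Huang, \emph{Homotopy path algebras},
arXiv:2205.03730.

\bibitem[FH23]{FH} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull
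dimension for normal toric varieties}, Eur. J. Math. \textbf{9} (2023), no.~91.

\bibitem[HLS20]{HLS} D.~Halpern-Leistner and S.~V.~Sam, \emph{Combinatorial
constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020),
735--773.

\bibitem[HHH26]{HHH} A.~Hanlon, J.~Hicks, and J.~Huang, \emph{Homological mirror
symmetry for the Cox category}, arXiv:2612.25555.

\bibitem[HHL24]{HHL} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric
subvarieties by line bundles and applications}, Forum Math. Pi \textbf{12} (2024),
e24.

\bibitem[HP06]{HP} L.~Hille and M.~Perling, \emph{A counterexample to King's
conjecture}, Compos. Math. \textbf{142} (2006), 1507--1521.

\bibitem[Kin97]{King} A.~King, \emph{Tilting bundles on some rational surfaces},
unpublished manuscript, 1997.

\bibitem[Mic11]{Mic} M.~Micha{\l}ek, \emph{Family of counterexamples to King's
conjecture}, C. R. Math. \textbf{349} (2011), 67--69.

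\bibitem[San23]{San} M.~Sanchez, \emph{Derived categories of permutahedral and
stellahedral varieties}, arXiv:2311.04203.

\bibitem[\v{S}VdB17]{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh,
\emph{Non-commutative resolutions of quotient singularities for reductive groups},
Invent. Math. \textbf{210} (2017), 3--67.

\bibitem[Tho00]{Tho} J.~F.~Thomsen, \emph{Frobenius direct images of line bundles on
toric varieties}, J. Algebra \textbf{226} (2000), 865--874.

\bibitem[Yi25]{Yi} X.~Yi, \emph{Generating systems, generalized Thomsen collections
and derived categories of toric varieties}, arXiv:2506.23531.

\end{thebibliography}
\end{document}
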